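\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\xd}{\mathrm d}
\newcommand{\sT}{\mathsf T}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
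\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}
\title{\bf The Local Structure of Loday Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the theorems of Weinstein and Conn for Loday algebroids. Near any point, and with no regularity assumption on the anchor, a Loday algebroid is shown to be a bundle of tensors along its leaf, with a generally covariant bracket determined by a transverse structure that is unique up to isomorphism. Further, every compact semisimple subalgebra of the isotropy Lie algebra lifts to a subalgebra of sections acting linearly. This Levi decomposition holds for local Loday brackets of arbitrary differential order and, in the analytic category, for arbitrary semisimple subalgebras. It contains the known theorems for Poisson structures and Lie algebroids, and applies to Courant algebroids and to derived brackets on graded manifolds.
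\end{abstract}

\noindent{\bf MSC 2020}: 53D17, 17A32, 17B66, 58C15, 58K50\medskip

\noindent{\bf Keywords}: Loday algebroid, Courant bracket, local Lie algebra, splitting theorem, Levi decomposition, linearization

\section{Introduction}

The local theory of Poisson manifolds rests on two results. The {\it splitting theorem} of Weinstein \cite{We} reduces a Poisson structure to a transverse one that vanishes at the given point. The {\it linearization theorem} of Conn \cite{Co1,Co2} says that the latter is linear in suitable coordinates if its isotropy Lie algebra is semisimple, in the analytic category, or compact semisimple, in the smooth one. Both results pass to Lie algebroids. The first was extended in \cite{Du,Fe,We2}. The second was extended, in the stronger form of a {\it Levi decomposition}, by Zung \cite{Zu} and by Monnier and Zung \cite{MZ}.

Many brackets of geometric origin satisfy the Jacobi identity without being skew-symmetric. Among them are the Courant--Dorfman bracket, its analogues for forms of higher degree, the brackets attached to Nambu--Poisson structures, and those of exceptional generalized geometry \cite{Ba}. Grabowski, Khudaverdyan and Poncin \cite{GKP} introduced {\it Loday algebroids} as a common framework for them. One of their requirements was that the concept should stay as near as possible to that of a Lie algebroid. It is thus natural to ask whether the two theorems survive.

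Only partial answers are available. A splitting theorem for Courant algebroids was obtained in \cite{BBLM}, by the method of Euler-like vector fields of \cite{BLM}. The general problem was taken up by Lima \cite{Li}. He splits off the tangent bundle of an interval under additional hypotheses on the bracket, deduces the Courant case, and gives linearization criteria in terms of Euler-like derivations. He also points out that no analogue of \cite{MZ} is known, even for Courant algebroids.

There are real obstacles. A Loday algebroid need not contain a copy of the tangent bundle of its leaf (Example \ref{ex:weights}). Moreover, the term of the bracket that differentiates the first argument need not vanish where the anchor does. It then blows up under rescaling, so that the bracket has no linear part in the usual sense.

The aim of this work is to prove both theorems for all Loday algebroids. Our results are the following.
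\begin{itemize}
\item Near any point, the bundle is a bundle of tensors in the directions of the leaf. Vector fields on the leaf act by Lie derivatives, which are inner derivations, and the bracket has constant coefficients in these directions. A section with anchor transverse to these directions is differentiated along them, as first argument, only through the de Rham differential. In this sense every Loday algebroid is of Dorfman type along its leaves (Theorem \ref{thm:split}).
\item The transverse structure so obtained is a complete invariant of the germ (Theorem \ref{thm:unique}).
\item At a point where the anchor vanishes, every compact semisimple subalgebra of the isotropy Lie algebra lifts to a subalgebra of sections that acts linearly on the base and on the fibres. In the analytic category compactness is not needed. Here the bracket may have any differential order (Theorem \ref{thm:levi}).
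\end{itemize}
Together they give a linearization theorem at arbitrary points (Corollary \ref{cor:lin}). They do not say that the whole bracket becomes linear; functional moduli can remain.

As in \cite{BLM}, the splitting is constructed from an Euler-like section. In our case its weights on the bundle are arbitrary numbers, which vary along the transversal. The key point is that the Jacobi identity forces them to be nonnegative integers on the vertical sections that act nontrivially. For the Levi decomposition we use the Nash--Moser method \cite{Ha,Mo}, as do \cite{Co2,MZ,MMZ,Ma} (see \cite{CF} for a geometric proof of Conn's theorem). The iteration is driven by an averaging identity, Lemma \ref{lem:average}, that uses only the invariance of the bracket under its own adjoint operators. This is why neither skew-symmetry nor the order of the bracket plays a role.

\medskip
The paper is organized as follows. In Section 2 we fix the terminology and derive some identities for the generalized anchors. Section 3 is devoted to Euler operators and their weights. The splitting theorem and the uniqueness of the transverse structure are proved in Section 4, and the Levi decomposition in Section 5. Section 6 contains the linearization theorem and examples.

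\section{Loday algebroids and their anchors}

All objects are smooth unless otherwise stated, and we sum over repeated upper and lower indices. A {\it derivative endomorphism} of a vector bundle $E\to M$ is a linear operator $D$ on $\Sec(E)$ with $D(fY)=fDY+\widehat D(f)Y$ for some vector field $\widehat D$, its {\it anchor}. These operators form a Lie algebra $\Der(E)$. They are the sections of a vector bundle containing $\End(E)$.

\begin{definition}
A {\it local Loday algebra} on $E$ is a bilinear bracket on $\Sec(E)$ such that $X\mapsto\ad_X=[X,\cdot]$ is a differential operator $\Sec(E)\to\Der(E)$ and the Jacobi identity holds in the form
\begin{equation}\label{jac}
[\ad_X,\ad_Y]=\ad_{[X,Y]}\,.
\end{equation}
The anchor of $\ad_X$ is denoted by $\rho(X)$. A local Loday algebra is a {\it Loday algebroid} if there is a bundle map $T:\sT^*M\otimes E\to\End(E)$ such that
\begin{equation}\label{T}
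\ad_{fX}=f\ad_X+T(\xd f,X)\,.
\end{equation}
\end{definition}

The second notion is that of \cite{GKP}. The first one contains in addition the local Lie algebras of Kirillov on line bundles \cite{Ki}, in particular Poisson and Jacobi brackets. By (\ref{jac}), $\rho([X,Y])=[\rho(X),\rho(Y)]$, and the flow of $\ad_X$ consists of local automorphisms of the bracket, also when $X$ depends on time. Moreover, $\ad$ vanishes on the symmetrized brackets $X\diamond Y=[X,Y]+[Y,X]$.

For a Loday algebroid, $\rho$ is a bundle map. We put
$$\lambda(\xi,X,Y)=T(\xi,X)Y+\langle\xi,\rho(Y)\rangle X\,.$$
This is the tensor denoted by $\alpha(Y)(\xi\otimes X)$ in \cite{GKP}. It satisfies
\begin{equation}\label{lam}
(fX)\diamond Y=f\,X\diamond Y+\lambda(\xd f,X,Y)\,,\qquad\text{hence}\qquad \rho\circ\lambda=0\,.
\end{equation}

\begin{lem}\label{lem:id}
In any Loday algebroid,
\begin{align}
[\ad_X,T(\xd f,Y)]&=T\big(\xd(\rho(X)f),Y\big)+T(\xd f,[X,Y])\,,\label{id1}\\
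[T(\xi,X),T(\eta,Y)]&=\langle\eta,\rho(X)\rangle\,T(\xi,Y)+T\big(\eta,T(\xi,X)Y\big)\,,\label{id2}\\
T\big(\xi,\lambda(\xi,X,Y)\big)&=0\,.\label{id3}
\end{align}
\end{lem}

\begin{proof}
Expanding $[\ad_X,\ad_{fY}]=\ad_{[X,fY]}$ by (\ref{T}) gives (\ref{id1}). Replace $X$ by $gX$ in (\ref{id1}) and subtract $g$ times (\ref{id1}); this gives (\ref{id2}). Finally, applying $\ad$ to (\ref{lam}) we get
$$T(\xd f,X\diamond Y)+\ad_{\lambda(\xd f,X,Y)}=0\,.$$
Write this for $f^2$ and subtract $2f$ times the identity for $f$. What remains is (\ref{id3}).
\end{proof}

Let $\bar\cE^0$ be the $C^\infty(M)$-module generated by the symmetrized brackets. It is a two-sided ideal with zero anchor, contains the values of $\lambda$, and $\Sec(E)/\bar\cE^0$ is a Lie pseudoalgebra \cite[Section 6]{GKP}. Let $E^0_m\subset\ker\rho_m$ be the space of values of its elements at $m\in M$. The bracket of sections whose anchors vanish at $m$ then induces a Lie bracket on
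$$\fg_m=\ker\rho_m/E^0_m\,,$$
which we call the {\it isotropy Lie algebra} at $m$.

\section{Euler operators}

In this section $U\subset\R^k$ is an open ball centred at $0$, with coordinates $x^a$, and $\pa_a=\pa/\pa x^a$. Points of a manifold $N$ are denoted by $y$, and $N$ is identified with $\{0\}\times N\subset U\times N$. We start with a standard fact about Fuchsian equations.

\begin{lem}\label{lem:euler}
Let $P$ be a derivative endomorphism with anchor $x^a\pa_a$ of a complex vector bundle over $U\times N$, and let $P_0$ be the endomorphism that it induces over $N$. Let $\Omega\subset\C$ be an open set containing no number $\mu+n$, where $\mu$ is an eigenvalue of $P_0$ at a point of $N$ and $n=0,1,2,\dots$ Then $P-z$ is bijective on smooth sections for $z\in\Omega$, and $(P-z)^{-1}w$ is holomorphic in $z$ for the $C^\infty$ topology.
\end{lem}

\begin{proof}
The question is local in $N$, so we may trivialize the bundle. The equation $(P-z)u=w$ determines the Taylor coefficients of $u$ along $N$ recursively, since the operators $n+P_0-z$ are invertible. These coefficients are holomorphic in $z$.

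The flow $\Phi_t=t^P$, $0<t\le1$, has the form $(\Phi_tw)(x,y)=M_t(x,y)\,w(tx,y)$. By Gronwall's inequality, the $C^s$ norm of $M_t$ on a compact set is $O(t^{-c_s})$ for some $c_s$. Hence $\Phi_tw=O(t^{n-s-c_s})$ in $C^s$ if $w$ vanishes to order $n$ along $N$. Since $t\pa_t(t^{-z}\Phi_tu)=t^{-z}\Phi_t(P-z)u$, a solution $u$ vanishing to high order must be
\begin{equation}\label{int}
u=\int_0^1t^{-z}\,\Phi_tw\,\frac{\xd t}t\,.
\end{equation}
This proves uniqueness. By Borel's lemma, existence reduces to the case where $w$ is flat along $N$, and then (\ref{int}) is a smooth solution. For holomorphy in $C^s$, subtract from $u$ a Taylor polynomial of high degree and apply (\ref{int}) to the remainder.
\end{proof}

Let now $E$ be a Loday algebroid and $N$ a submanifold of codimension $k$ through $m$. Let $X_1,\dots,X_k$ be sections whose anchors span a complement of $\sT_mN$. Denote by $\Phi^i$ the flow of $\ad_{X_i}$ on $E$ and by $\varphi^i$ the flow of $\rho(X_i)$. The map
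\begin{equation}\label{chart}
(x,y)\mapsto\varphi^1_{x^1}\circ\dots\circ\varphi^k_{x^k}(y)
\end{equation}
identifies a neighbourhood of $m$ with $U\times N$, after shrinking $N$. Let $e_i(x,y)$ be the value at this point of the section $X_i$ transported by $\Phi^1_{x^1}\circ\dots\circ\Phi^{i-1}_{x^{i-1}}$. Automorphisms preserve the anchor, so
\begin{equation}\label{ei}
\rho(e_i)=\pa_i\,.
\end{equation}
We fix a chart and sections satisfying (\ref{ei}), and put
$$\theta^a(X)=\rho(X)x^a\,,\qquad V=\bigcap_a\ker\theta^a\,,\qquad T^aX=T(\xd x^a,X)\,,\qquad A^a_i=T^ae_i\,.$$
Sections of $V$ are called {\it vertical}. By (\ref{lam}), the sections
$$\lambda^a_{ij}=\lambda(\xd x^a,e_i,e_j)=A^a_ie_j+\delta^a_je_i$$
are vertical, and the operators $T^aX$ preserve $V$. From (\ref{id2}) and (\ref{id3}) we get
\begin{align}
[A^a_i,A^b_j]&=\delta^b_iA^a_j-\delta^a_jA^b_i+T^b\lambda^a_{ij}\,,\label{gl}\\
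T^a(A^b_iS)+T^b(A^a_iS)&=0\qquad(S\in V)\,.\label{wedge}
\end{align}

Fix a point $p$, and let $\fn_p\subset\End(E_p)$ be spanned by the operators $T^aS$ with $S\in V_p$. Put
$$\bar V_p=V_p\big/\{S\in V_p: T^aS=0\text{ for all }a\}\,.$$
By (\ref{id2}), the operators $T^aX$, $X\in E_p$, span a Lie algebra that acts on $\bar V_p$ and has $\fn_p$ as an ideal.

\begin{lem}\label{lem:weights}
The eigenvalues of $A=A^i_i$ on $\bar V_p$ belong to $\{0,1,\dots,k\}$.
\end{lem}

\begin{proof}
For $S,S'\in V_p$, formula (\ref{id2}) reads $[T^aS',T^bS]=T^b\big((T^aS')S\big)$. Thus each $T^b(V_p)$ is an ideal of $\fn_p$, and it is abelian by (\ref{id3}). A finite sum of abelian ideals is nilpotent, so $\fn_p$ is nilpotent. The same formula says that the maps $T^b:\bar V_p\to\fn_p$ are morphisms of $\fn_p$-modules, and they have no common kernel.

Filter $\bar V_p$ and $\fn_p$ by the subspaces annihilated by all products of $j$ elements of $\fn_p$, $j=0,1,\dots$ Both filtrations are exhaustive, and the maps $t^b$ induced by $T^b$ on the associated graded spaces have no common kernel. The $A^a_i$ act on $\operatorname{gr}\bar V_p$, where $\fn_p$ acts by zero. By (\ref{gl}) they define a representation of $\gl_k$ there, and $t^aA^b_i+t^bA^a_i=0$ by (\ref{wedge}).

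Fix $i$ and let $h$ be the diagonal element $A^i_i$, with no summation until the end of the proof. Then $t^ih=0$. For $a\ne i$ we have $t^ah=-t^iA^a_i$, so
$$t^ah^2=-t^iA^a_ih=-t^i[A^a_i,h]=-t^iA^a_i=t^ah\,.$$
Hence $h^2=h$. So $A$ acts on $\operatorname{gr}\bar V_p$ as a sum of $k$ commuting idempotents.
\end{proof}

\begin{definition}
A vertical section $S$ is {\it inert} if $\ad_{hS}=0$ for all functions $h=h(x)$; equivalently, if $\ad_S=0$ and $T^aS=0$ for all $a$. The space of inert sections is denoted by $\cR$.
\end{definition}

The space $\cR$ is a module over $C^\infty(U)$, but in general not over $C^\infty(N)$, and it need not come from a subbundle. If all $\theta^a(X)$ depend on $x$ only, then $\ad_X$ preserves $\Sec(V)$. It also preserves $\cR$, because $h[X,S]=[X,hS]-\rho(X)(h)S$. This applies to $e_i$, to $x^ae_i$, and to $Z=x^ie_i$. The {\it Euler operator} is
$$P=\ad_Z=x^i\ad_{e_i}+A\,.$$

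\begin{prop}\label{prop:key}
{\rm(a)} The operators $P+1$ and $P+2$ are injective on $\Sec(V)/\cR$.

{\rm(b)} After shrinking $N$ around $m$, the operator $P+1$ is surjective on $\Sec(V)/\cR$.
\end{prop}

\begin{proof}
Let $\fb_p$ be spanned by $\fn_p$ and by the values at $p$ of the derivative endomorphisms $\ad_S$, $S\in\Sec(V)$. The flows of the $\ad_{e_i}$ are automorphisms preserving $V$ and the forms $\xd x^a$. Therefore $\fn_p\subset\fb_p$ form smooth vector bundles $\fn\subset\fb$ over each plaque $U\times\{y\}$.

Let $P$ act on $\Der(E)$ by the commutator. This action restricts to the plaques. For vertical $S$, formulae (\ref{id1}) and (\ref{jac}) give
\begin{align}
[P,T^aS]&=T^aS+T^a(PS)\,,\label{PT}\\
[P,\ad_S]&=\ad_{PS}=-\ad_{[S,Z]}=-x^i\ad_{[S,e_i]}-T^i[S,e_i]\,,\label{Pad}
\end{align}
where we used $[S,Z]=x^i[S,e_i]$. The sections $[S,e_i]$ are vertical. So $P$ preserves the sections of $\fn$ and of $\fb$. At $x=0$ it induces zero on $\fb/\fn$, by (\ref{Pad}). Its eigenvalues on $\fn$ at $x=0$ are positive integers, by (\ref{PT}) and Lemma \ref{lem:weights}.

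We complexify and apply Lemma \ref{lem:euler} on a single plaque. For $\operatorname{Re}z<0$, the operator $P-z$ is invertible on sections of $\fb$, the operator $P-z-1$ is invertible on sections of $\fn$, and the inverses are holomorphic in $z$. If $(P-z)S=w$ with $S$ vertical, then (\ref{PT}) and (\ref{Pad}) give, on every plaque,
\begin{equation}\label{res}
\ad_S=(P-z)^{-1}\ad_w\,,\qquad T^aS=(P-z-1)^{-1}T^aw\,.
\end{equation}
This proves (a).

For (b), choose a circle $\gamma$ of radius less than $1$ around $-1$ that contains no number $\mu+n$, where $\mu$ is an eigenvalue of $A$ on $V_m$ and $n=0,1,\dots$ After shrinking $N$, the same holds for a neighbourhood of $\gamma$ and for all points of $N$. Given a vertical $w$, Lemma \ref{lem:euler} yields vertical sections $S(z)=(P-z)^{-1}w$ for $z\in\gamma$. Put
$$u=\frac1{2\pi\mathrm i}\oint_\gamma\frac{S(z)}{z+1}\,\xd z\,,\qquad\text{so that}\qquad(P+1)u=w+\frac1{2\pi\mathrm i}\oint_\gamma S(z)\,\xd z\,.$$
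By (\ref{res}), the restrictions of $\ad_{S(z)}$ and $T^aS(z)$ to each plaque extend holomorphically inside $\gamma$. Hence the last integral is inert. It remains to take the real part of $u$.
\end{proof}

\section{The splitting theorem}

If $W$ is a vector bundle over $N$, we view sections of $U\times W\to U\times N$ as families of sections of $W$ with parameter $x\in U$.

\begin{thm}\label{thm:split}
Let $E$ be a Loday algebroid over $M$, let $m\in M$ and $k=\operatorname{rk}\rho_m$, and let $N$ be a submanifold through $m$ with $\sT_mM=\rho(E_m)\oplus\sT_mN$. After shrinking $N$, a neighbourhood of $m$ can be identified with $U\times N$, where $U\subset\R^k$, and $E$ with $U\times W$, where $W=E|_N$, so that the following holds.
\begin{description}
\item[\rm(a)] There are a Loday algebroid bracket $[\cdot,\cdot]_N$ on $W$, whose anchor vanishes at $m$, and bundle maps $\theta^a:W\to\R$ and $T^a:W\to\End(W)$, such that
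\begin{equation}\label{nf}
[X,Y]=[X,Y]_N+\theta^a(X)\,\pa_aY+T^a(\pa_aX)\,Y\,.
\end{equation}
\item[\rm(b)] There are sections $e_1,\dots,e_k$ of $W$ with $\ad_{e_i}=\pa_i$, such that the operators $A^a_i=T^ae_i$ define a representation of $\gl_k$ on each fibre of $W$, and
\begin{equation}\label{lie}
v=v^i(x)\pa_i\ \longmapsto\ \ad_{v^ie_i}=v^i\pa_i+(\pa_av^i)A^a_i
\end{equation}
is a Lie algebra homomorphism. Thus $E$ is a bundle of tensors on $U$, depending on $y\in N$, and the Lie derivatives along vector fields on $U$ are inner derivations of the bracket.
\item[\rm(c)] For each $y\in N$, the $\gl_k$-module $\bar V_y$ is a direct sum of exterior powers of $(\R^k)^*$. A vertical section $X$ thus defines a family of differential forms on $U\times\{y\}$, and the term $T^a(\pa_aX)$ in {\rm(\ref{nf})} depends only on their de Rham differentials.
\end{description}
\end{thm}

\begin{proof}
Start with the chart (\ref{chart}), the sections $e_i$ and the operator $P$ of Section 3. The sections $(P+1)e_i$ have zero anchor. By Proposition \ref{prop:key}(b), there are vertical $u_i$ with $(P+1)(e_i-u_i)\in\cR$. The components $f$ of the vector field $\rho(u_i)$, which is tangent to the fibres $\{x\}\times N$, satisfy $(x^a\pa_a+1)f=0$, so they vanish. We replace $e_i$ by $e_i-u_i$, {\it keeping the operator $P$}. Then (\ref{ei}) still holds, and
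$$r_i=(P+1)e_i\in\cR\,.$$

The sections $[e_i,e_j]$ and $\lambda^a_{ij}$ are vertical. Using that $P$ is a derivation of the bracket, formula (\ref{id1}), and $\ad_{r_i}=T^ar_i=0$, we find
$$(P+2)[e_i,e_j]=[e_i,r_j]\,,\qquad(P+1)\lambda^a_{ij}=A^a_ir_j+\delta^a_jr_i\,.$$
Both right-hand sides are inert, since $A^a_ir_j=[x^ae_i,r_j]-x^a[e_i,r_j]$. By Proposition \ref{prop:key}(a),
\begin{equation}\label{inert}
[e_i,e_j]\in\cR\,,\qquad\lambda^a_{ij}\in\cR\,.
\end{equation}
For functions $f,g$ of $x$ we have
\begin{equation}\label{fg}
[fe_i,ge_j]=f(\pa_ig)\,e_j-g(\pa_jf)\,e_i+fg\,[e_i,e_j]+g(\pa_af)\,\lambda^a_{ij}\,.
\end{equation}
Hence $v\mapsto\ad_{v^ie_i}$ is a Lie algebra homomorphism. By (\ref{gl}), the $A^a_i$ satisfy the relations of $\gl_k$.

In particular, the operators $\ad_{e_i}$ commute. They form a flat connection along the plaques, and its parallel transport identifies $E$ with $U\times W$ in such a way that $\ad_{e_i}=\pa_i$. The $\pa_i$ are derivations of the bracket. So the sections independent of $x$ form a subalgebra, the coefficients of their anchors are independent of $x$, and by (\ref{id1}) the tensors $T^a$ are independent of $x$ as well. This subalgebra is the required Loday algebroid on $W$. Its anchor vanishes at $m$, because $\rho(E_m)$ is spanned by the $\pa_i$. Formula (\ref{nf}) holds for products of functions of $x$ with sections of $W$, and therefore for all sections, both sides being bidifferential operators. This proves (a).

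It follows from (\ref{nf}) that a vertical section $S$ is inert if and only if each $S(x_0,\cdot)$, extended independently of $x$, is inert. Indeed, either condition implies $T^aS=0$, hence $T^a\pa_aS=0$. Since $\pa_je_i=[e_j,e_i]$ is inert, so is
$$e_i(x,\cdot)-e_i(0,\cdot)=\int_0^1x^j(\pa_je_i)(tx,\cdot)\,\xd t\,.$$
We may therefore replace $e_i$ by $e_i(0,\cdot)$ without changing the operators (\ref{lie}). This proves (b).

The $A^a_i$ now define a representation of $\gl_k$ on $\bar V_y$ itself. The computation in the proof of Lemma \ref{lem:weights}, with $T^b$ in place of $t^b$, shows that the diagonal elements act as idempotents. So $\bar V_y$ is completely reducible, with highest weights of the form $(1,\dots,1,0,\dots,0)$. It is thus a sum of modules $\wedge^p(\R^k)^*$, on which $A^a_i$ acts as $\xd x^a\wedge\iota_{\pa_i}$. By (\ref{wedge}), the map $\xd x^a\otimes\omega\mapsto T^a\omega$ vanishes on the elements $\xi\otimes(\xi\wedge\beta)$. These span the kernel of the exterior product $(\R^k)^*\otimes\wedge^p(\R^k)^*\to\wedge^{p+1}(\R^k)^*$. Hence $T^a(\pa_aX)$ depends only on $\xd x^a\wedge\pa_aX$, which is (c).
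\end{proof}

Part (c) should be compared with the fact that $\xd$ is essentially the only natural linear differential operator between irreducible tensor bundles \cite{Te}. It explains why closed forms are at the origin of the examples in \cite{Ba}.

We call an identification with properties (a) and (b) a {\it splitting}, and $(W,[\cdot,\cdot]_N,\theta^a,T^a)$ its {\it transverse structure}. Isomorphisms of transverse structures are isomorphisms of germs of Loday algebroids at $m$ that preserve $\theta^a$ and $T^a$, up to a linear change of the coordinates $x$.

\begin{thm}\label{thm:unique}
Any two splittings of a Loday algebroid at $m$ have isomorphic transverse structures, and the isomorphism can be chosen to preserve the representation of $\gl_k$. Consequently, two germs of Loday algebroids are isomorphic if and only if their transverse structures are.
\end{thm}

\begin{proof}
Let $(x,e_i)$ and $(x',e'_i)$ come from two splittings. After a linear change of $x'$, the forms $\xd x^a$ and $\xd x'^a$ agree on $\rho(E_m)$. Put $x_s=(1-s)x+sx'$ for $0\le s\le1$, and choose sections $f_{i,s}$ near $m$ with $\rho(f_{i,s})x^a_s=\delta^a_i$. The flow of the time-dependent section $(x^i-x'^i)f_{i,s}$ fixes $m$ and carries $x$ to $x'$. So we may assume that $x'=x$. Then $N$, $V$ and $\cR$ are the same for both splittings, and $e'_i-e_i$ is vertical.

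Apply the construction (\ref{chart}) to the sections $(1-s)e_i+se'_i$. It gives charts with the same functions $x^a$, and sections $e_{i,s}$ satisfying (\ref{ei}) in these charts. Since $[e_j,e_i]=[e'_j,e'_i]=0$, we have $e_{i,0}=e_i$ and $e_{i,1}=e'_i$. Put $Z_s=x^ie_{i,s}$ and $P_s=\ad_{Z_s}$. The sections $\pa_se_{i,s}$ are vertical, and we claim that there are vertical $Y_{i,s}$ with
$$(P_s+1)Y_{i,s}-\pa_se_{i,s}\in\cR\,.$$
Locally in $s$ this follows from Proposition \ref{prop:key}(b), if we regard $s$ as one more transverse coordinate, in which the bracket involves no derivatives. The local solutions are glued by a partition of unity in $s$.

For $Y_s=x^iY_{i,s}$ we get $[Z_s,Y_s]-\pa_sZ_s\in\cR$, hence $\pa_sP_s=[P_s,\ad_{Y_s}]$. The flow of $\ad_{Y_s}$ preserves $x$, fixes $N$, and conjugates $P_1$ to $P_0$. So we may assume that $P_1=P_0=P$.

By (\ref{fg}) and property (b), the sections $\lambda^a_{ij}$ of any splitting are inert. Thus $(P+1)e_j=\lambda^i_{ij}\in\cR$, and likewise $(P+1)e'_j\in\cR$. Proposition \ref{prop:key}(a) gives $e'_j-e_j\in\cR$. The two splittings therefore have the same operators (\ref{lie}) and the same sections independent of $x$. This proves the first statement, and the second follows from it and from (\ref{nf}).
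\end{proof}

\section{Levi decomposition}

We now turn to a point $m$ at which all anchors $\rho(X)$ vanish, and allow the bracket to have any order. Let $\cL$ be the Loday algebra of germs of sections at $m$. An {\it isotropy quotient} is a surjective homomorphism $\pi:\cL\to\fg$ onto a finite-dimensional Lie algebra, such that $\pi(X)$ depends only on a finite jet of $X$ at $m$. For a Loday algebroid, evaluation $\cL\to\fg_m$ is an example.

A derivative endomorphism is {\it linear}, with respect to coordinates centred at $m$ and a local frame, if it is the sum of a linear vector field and a constant matrix.

\begin{thm}\label{thm:levi}
Consider a local Loday algebra, a point $m$ at which all anchors vanish, an isotropy quotient $\pi:\cL\to\fg$, and a compact semisimple subalgebra $\fs\subset\fg$. Then there are a linear map $\sigma:\fs\to\cL$, coordinates centred at $m$ and a local frame, such that
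$$\pi\circ\sigma=\id\,,\qquad[\sigma_a,\sigma_b]=\sigma_{[a,b]}\,,\qquad\text{and}\qquad\ad_{\sigma_a}\text{ is linear}$$
for all $a,b\in\fs$. If the bracket is real analytic, the same holds in the analytic category for every semisimple $\fs$.
\end{thm}

The proof occupies the rest of this section. We treat the smooth case first. Let $K$ be the compact simply connected group with Lie algebra $\fk=\fs$. Let $l\ge1$ bound both the order of $\ad$ and the order of the jets on which $\pi$ depends.

A homomorphism $\ell$ from $\fk$ into the linear derivative endomorphisms integrates to linear actions of $K$ on the coordinates and on the fibre. Hence $K$ acts on sections, with infinitesimal action $\ell$. It suffices to find $\ell$ and an {\it equivariant} $\sigma$ with $\pi\circ\sigma=\id$ and $\ad_{\sigma_a}=\ell_a$, since then $[\sigma_a,\sigma_b]=\ell_a\sigma_b=\sigma_{[a,b]}$.

\subsection{Solution to finite order}

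\begin{lem}\label{lem:formal}
For every $\nu$ there are coordinates, a frame, a homomorphism $\ell$ as above, and an equivariant map $\sigma^0:\fk\to\cL$, such that $\pi\circ\sigma^0=\id$ and the $\nu$-jets at $m$ of all $\ad_{\sigma^0_a}-\ell_a$ vanish.
\end{lem}

\begin{proof}
Let $\fm$ be the ideal of germs of functions vanishing at $m$. Let $I_j$ consist of those $X\in\ker\pi$ for which $\ad_X$ has zero $j$-jet at $m$. As all anchors vanish at $m$, this is an ideal of $\cL$. It contains the symmetrized brackets and $\fm^{j+l+1}\cL$. So $\cL/I_j$ is a finite-dimensional Lie algebra mapping onto $\fg$.

Take $j=\nu+l$. By Levi's theorem, the inclusion $\fk\to\fg$ lifts to a homomorphism $\fk\to\cL/I_j$, which we lift further to a linear map $\sigma':\fk\to\cL$. The operators $\ad_{\sigma'_a}$ define representations of $\fk$ on $\fm/\fm^{j+1}$ and on $\cL/\fm^{j+1}\cL$. By complete reducibility, we may choose coordinates and a frame that span invariant subspaces of these representations. Then $\ad_{\sigma'_a}$ has the same $j$-jet as a linear $\ell_a$, and $\ell$ is a homomorphism.

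The action of $K$ on $\cL/\fm^{j+1}\cL$ is generated by the $\ad_{\sigma'_a}$. It therefore descends to the quotient $\cL/I_\nu$, and the homomorphism $\fk\to\cL/I_\nu$ induced by $\sigma'$ is equivariant. The average $\sigma^0$ of $\sigma'$ over $K$ induces the same homomorphism, so it has the required properties.
\end{proof}

\subsection{An averaging identity}

Fix $\ell$, and let $B$ be the closed unit ball of an invariant scalar product in the coordinate space. Let $\cE$ and $\cD$ be the spaces of sections and of derivative endomorphisms over $B$. Let $\cP$ be the space of differential operators $\cE\to\cD$ of order $\le l$. We write $|\cdot|_s$ for the $C^s$ norms on $B$. The Lie algebra $\cD$ acts on $\cP$ by
$$(D\cdot\Pi)X=[D,\Pi X]-\Pi(DX)\,.$$
The order is preserved, since this is the infinitesimal action of bundle automorphisms. A bracket is the same as an operator $\Pi=\ad$, and the Jacobi identity says that
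\begin{equation}\label{inv}
(\Pi X)\cdot\Pi=0\qquad\text{for all }X\in\cE\,.
\end{equation}

The group $K$ acts on these spaces, and on the spaces of linear maps from $\fk$ to them. A bar denotes the average over $K$. Let $(a_i)$ be an orthonormal basis of $\fk$ for the negative of the Killing form, so that $\sum_i[a_i,[a_i,c]]=-c$. We abbreviate $\ell_{a_i}$ to $\ell_i$, and similarly for other maps defined on $\fk$.

The Green function of the bi-invariant Laplacian on $K$ is integrable. Integrating the action against it gives an operator $\Gamma$ on each of our spaces, which is bounded for every $C^s$ norm and satisfies
$$-\Gamma\sum_i\ell_i\cdot(\ell_i\cdot v)=v-\bar v\,.$$

\begin{lem}\label{lem:average}
Let $\Pi\in\cP$ satisfy {\rm(\ref{inv})}, let $\sigma:\fk\to\cE$ be equivariant, and put $u=\Pi\sigma-\ell$. Define
\begin{equation}\label{psitau}
\psi=\Gamma\sum_i[\ell_i,u_i]\in\cD\,,\qquad\tau_c=-\sum_i\bar u_i\,\sigma_{[a_i,c]}\in\cE\,.
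\end{equation}
Then $\tau$ is equivariant, and
$$(\psi\cdot\Pi)\sigma+\Pi\tau=u+Q\,,\qquad|Q|_0\le C\,(1+|\Pi|_{d_0})(1+|\sigma|_{d_0})\,|u|_{d_0}^2\,,$$
where $d_0$ depends only on $l$, and $C$ does not depend on $\Pi$ and $\sigma$.
\end{lem}

\begin{proof}
The equivariance of $\tau$ is clear. Put $\Pi'=\Pi-\bar\Pi$. By (\ref{inv}),
\begin{equation}\label{almost}
\ell_a\cdot\Pi=-u_a\cdot\Pi\,,\qquad\text{hence}\qquad\Pi'=\Gamma\sum_i\ell_i\cdot(u_i\cdot\Pi)\,.
\end{equation}
The map $D\mapsto D\cdot\bar\Pi$ is equivariant, so $\psi\cdot\bar\Pi=\Gamma\sum_i\ell_i\cdot(u_i\cdot\bar\Pi)$. Therefore
\begin{equation}\label{Q1}
\psi\cdot\Pi=\Pi'+Q'\,,\qquad Q'=\psi\cdot\Pi'-\Gamma\sum_i\ell_i\cdot(u_i\cdot\Pi')\,.
\end{equation}

Next, write the first identity in (\ref{almost}) as $\ell_a\cdot\Pi'+u_a\cdot\bar\Pi+u_a\cdot\Pi'=0$, and average it in $\Hom(\fk,\cP)$. The first term has average zero, because $\Pi'$ has. We obtain $\bar u_a\cdot\bar\Pi=-\eta_a$, where $\eta$ is the average of $a\mapsto u_a\cdot\Pi'$. Evaluate this on $\sigma_b$. Since $\bar\Pi\sigma=\ell+\bar u$, and $[\bar u_a,\ell_b]=\bar u_{[a,b]}$ by the equivariance of $\bar u$, we get
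$$\bar\Pi(\bar u_a\sigma_b)=\bar u_{[a,b]}+[\bar u_a,\bar u_b]+\eta_a\sigma_b\,.$$
Taking $a=a_i$, $b=[a_i,c]$ and summing over $i$ gives
\begin{equation}\label{Q2}
\bar\Pi\tau_c=\bar u_c+Q''_c\,,\qquad Q''_c=-\sum_i\big([\bar u_i,\bar u_{[a_i,c]}]+\eta_i\,\sigma_{[a_i,c]}\big)\,.
\end{equation}
Finally, $\Pi'\sigma=u-\bar u$. So (\ref{Q1}) and (\ref{Q2}) give the stated identity with
$$Q=Q'\sigma+\Pi'\tau+Q''\,.$$
By (\ref{almost}), every term of $Q$ is quadratic in $u$ and at most linear in each of $\Pi$ and $\sigma$. It is built from averaging, $\Gamma$, and differentiations whose number is bounded in terms of $l$. This gives the estimate.
\end{proof}

\subsection{The iteration}

Put $\kappa=l+2$ and apply Lemma \ref{lem:formal} with $\nu=30\kappa+1$. Let $\Pi^t$ and $\sigma^t$ be the pull-backs of $\ad$ and $\sigma^0$ by the homothety of ratio $t>0$. This homothety preserves $\ell$. For small $t$, the operator $\Pi^t$ is defined on $2B$, and
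\begin{equation}\label{scale}
|\Pi^t|_{C^s(2B)}\le C_s\Lambda\,,\qquad|\sigma^t|_s\le C_s\,,\qquad|\Pi^t\sigma^t-\ell|_0\le Ct^\nu\,,\qquad\text{where }\Lambda=t^{-l-1}.
\end{equation}
Here and below, constants do not depend on $t$. So the bracket blows up at a fixed rate, while the error tends to zero much faster.

Our unknown is a triple $g=(\varphi,\chi,\sigma)$, where $\varphi$ maps $B$ to the coordinate space, $\chi$ is a matrix-valued function on $B$, and $\sigma:\fk\to\cE$ is equivariant. These triples form a vector space. Put $g_0=(\id,1,\sigma^t)$. If $g$ is $C^1$-close to $g_0$, then $\varphi$ embeds $B$ into $2B$ and $\chi$ is invertible. Let $\Pi_g\in\cP$ be the bracket obtained from $\Pi^t$ by the pull-back of sections $X\mapsto\chi^{-1}(X\circ\varphi)$. It satisfies (\ref{inv}). We have to solve
$$u(g):=\Pi_g\sigma-\ell=0\,.$$

Let $\psi=v+b\in\cD$, where $v$ is a vector field and $b$ is a matrix-valued function; $v$ need not be tangent to the boundary. The variation $(\delta\varphi,\delta\chi)=(v(\varphi),\,v(\chi)-\chi b)$ changes each pulled-back section $Y$ by $\psi Y$, so it changes $\Pi_g$ by $\psi\cdot\Pi_g$. Let $\psi$ and $\tau$ be given by (\ref{psitau}) for $\Pi_g$ and $\sigma$, and put
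$$w(g)=\big(v(\varphi),\ v(\chi)-\chi b,\ \tau\big)\,.$$
By Lemma \ref{lem:average}, the derivative of $u$ at $g$ in the direction $w(g)$ is $u(g)+Q$.

The coefficients of $\Pi_g$ are linear combinations of those of $\Pi^t$, composed with $\varphi$, and the factors are smooth functions of the $(l+1)$-jet of $(\varphi,\chi)$. We use the usual tame estimates for products and compositions \cite[Part II]{Ha}, together with (\ref{scale}). They give $d\ge l+1$ and $c>0$ such that, for $|g-g_0|_d\le c$ and $|h|_d\le c$,
\begin{align}
|u(g)|_s+|w(g)|_s&\le C_s\Lambda\,(1+|g|_{s+d})\qquad\text{for all }s\,,\label{E1}\\
|w(g)|_0&\le C\,|u(g)|_d\,,\label{E2}\\
|u(g-h)|_0&\le C\Lambda\,\big(|u(g)|_d^2+|h|_d^2+|h-w(g)|_d\big)\,.\label{E3}
\end{align}
The last inequality is Taylor's formula combined with Lemma \ref{lem:average}.

On $B$ there are smoothing operators $S_\mu$, $\mu\ge1$, such that for $q\le r$
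$$|S_\mu f|_r\le C_{q,r}\,\mu^{r-q}|f|_q\,,\qquad|f-S_\mu f|_q\le C_{q,r}\,\mu^{q-r}|f|_r\,,$$
and the interpolation inequalities $|f|_q\le C_{q,r}|f|_0^{1-q/r}|f|_r^{q/r}$ hold (see \cite{Ha}). By averaging, we may assume that $S_\mu$ commutes with $K$, so that it preserves the equivariance of $\sigma$. Define
$$\mu_0=t^{-\kappa},\qquad\mu_{n+1}=\mu_n^{3/2},\qquad h_n=S_{\mu_n}w(g_n)\,,\qquad g_{n+1}=g_n-h_n\,.$$
Put $\beta=2d+4$ and $s=d(\beta+50)$. For small $t$ we have $2C\Lambda\le\mu_0$ for each of the finitely many constants $C$ used in the following induction. We claim that
\begin{equation}\label{ind}
|g_n-g_0|_d\le c\,,\qquad|u(g_n)|_0\le\mu_n^{-30},\qquad1+|g_n|_{s+d}\le\mu_n^\beta\,.
\end{equation}
For $n=0$ and small $t$ this follows from (\ref{scale}).

Assume (\ref{ind}) up to $n$, and write $\mu,u,w,h$ for the quantities at step $n$. By (\ref{E1}), $|u|_s$ and $|w|_s$ are at most $\mu^{\beta+1}$. Using in turn interpolation, (\ref{E2}), interpolation, and the smoothing inequalities, we get
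$$|u|_d\le\mu^{-28},\qquad|w|_0\le\mu^{-27},\qquad|w|_d\le\mu^{-25},\qquad|h|_d\le\mu^{-24},$$
and $|h-w|_d\le\mu^{d+\beta+2-s}\le\mu^{-48}$. Hence
$$|g_{n+1}-g_0|_d\le\sum_j\mu_j^{-24}\le2t^{24\kappa}\le c\,.$$
By (\ref{E3}), $|u(g_{n+1})|_0\le3\mu^{-47}\le\mu_{n+1}^{-30}$. Finally,
$$1+|g_{n+1}|_{s+d}\le\mu^\beta+C\mu^{d+\beta+1}\le\mu^{\beta+d+2}=\mu_{n+1}^\beta\,.$$
This proves (\ref{ind}).

For any $r$, inequality (\ref{E1}) gives $1+|g_{n+1}|_{r+d}\le\mu_n^{d+2}(1+|g_n|_{r+d})$ for all large $n$. So $(1+|g_n|_{r+d})/\mu_n^\beta$ is bounded, and $|h_n|_r=O(\mu_n^{\beta+1})$. Interpolating with $|h_n|_0\le\mu_n^{-24}$ and taking $r$ large, we see that $\sum_n|h_n|_q$ converges for every $q$. Thus $g_n$ converges to a smooth $g$ with
\begin{equation}\label{sol}
u(g)=0\,,\qquad|g-g_0|_d=O(t^{24\kappa})\,.
\end{equation}

\subsection{End of the proof}

For small $t$, the point $\varphi^{-1}(0)$, which corresponds to $m$, is interior to $B$. All anchors of $\Pi_g$ vanish there, so it is fixed by $K$. The translation to this point preserves $\ell$. Returning to $M$, we obtain a homomorphism $\sigma:\fs\to\cL$, coordinates centred at $m$ and a frame, in which the $\ad_{\sigma_a}$ are linear.

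Undoing the homothety multiplies the $l$-jets at $m$ by at most $t^{-l}$. So by (\ref{sol}), the homomorphism $\pi\circ\sigma:\fs\to\fg$ tends to the inclusion as $t\to0$. Since $H^1(\fs,\fg)=0$, every homomorphism close to the inclusion is conjugate to it by a product of automorphisms $\exp(\ad_z)$, $z\in\fg$ \cite{NR}. If $\pi(X)=z$, the time-one flow of $\ad_X$ is an automorphism of the germ at $m$ that induces $\exp(\ad_z)$. Transporting $\sigma$, the coordinates and the frame by such flows, we achieve $\pi\circ\sigma=\id$. This proves Theorem \ref{thm:levi} in the smooth case.

In the analytic case we complexify. Let $\fk$ be a compact real form of $\fs\otimes\C$ stable under complex conjugation. Lemma \ref{lem:formal} holds with a polynomial $\sigma^0$, averaging being the projection onto invariants. We replace $B$ by the complex balls $B_r$, $\frac12\le r\le1$, of a Hermitian product invariant under $K$ and under conjugation, and work with holomorphic $g$.

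Estimates (\ref{E2}) and (\ref{E3}) hold on each $B_r$ with uniform constants, since they involve only differentiation and integration over $K$. No smoothing is needed: put $g_{n+1}=g_n-w(g_n)$ and $r_n=\frac12+2^{-n-1}$, and let $\varepsilon_n$ be the supremum of $|u(g_n)|$ on $B_{r_n}$. By (\ref{E2}) and the Cauchy inequalities, $|u(g_n)|_d$ and $|w(g_n)|_d$ are at most $C4^{dn}\varepsilon_n$ on $B_{r_{n+1}}$. Then (\ref{E3}) gives $\varepsilon_{n+1}\le C\Lambda\,16^{dn}\varepsilon_n^2$. The numbers $\varepsilon'_n=C\Lambda\,16^{d(n+1)}\varepsilon_n$ satisfy $\varepsilon'_{n+1}\le(\varepsilon'_n)^2$, and $\varepsilon'_0=O(t^{\nu-l-1})$. So, for small $t$, the iteration is defined for all $n$ and converges on $B_{1/2}$ to a solution of (\ref{sol}).

Averaging, $\Gamma$ and the tensor $\sum_ia_i\otimes a_i$ are invariant under conjugation, so the solution is real. We conclude as before.\qed

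\section{Linearization and examples}

Combining the two theorems, we get a result valid at all points.

\begin{cor}\label{cor:lin}
Let $E$ be a Loday algebroid whose isotropy Lie algebra $\fg_m$ at a point $m$ is compact semisimple. Then there are a splitting at $m$, coordinates $y$ on $N$ centred at $m$, and a homomorphism $\sigma:\fg_m\to\Sec(W)$, such that:
\begin{description}
\item[\rm(a)] the operators $[\sigma_a,\cdot]_N$ are linear in a suitable frame of $W$;
\item[\rm(b)] the Lie pseudoalgebra $\Sec(E)/\bar\cE^0$ is generated near $m$ by the $e_i$ and the $\sigma_a$;
\item[\rm(c)] the singular foliation $\rho(\Sec(E))$ is generated near $m$ by the $\pa_i$ and by the vector fields of a linear action of $\fg_m$ on the coordinates $y$.
\end{description}
\end{cor}

\begin{proof}
Take any splitting. A section $X$ of $W$ can be written uniquely as $X'+c^ie_i$, with constants $c^i$ and $\rho(X')(m)=0$. Let $\pi(X)\in\fg_m$ be the class of $X'(m)$. For sections $X,Y$ of $W$ we have $[e_i,Y]=0$ and $[X,e_i]=X\diamond e_i\in\bar\cE^0$. Hence $\pi$ is an isotropy quotient of $W$, and Theorem \ref{thm:levi} gives $\sigma$ and (a). The vectors $e_i(m)$ and $\sigma_a(m)$ span $E_m$ modulo $E^0_m$, which gives (b). Then (c) follows, as $\rho(\bar\cE^0)=0$.
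\end{proof}

\subsection{Poisson brackets and Lie algebroids}

A Poisson bracket is a local Loday algebra on the trivial line bundle. At a zero $m$ of the Poisson tensor, $f\mapsto\xd f(m)$ is an isotropy quotient. If the Lie algebra $\sT^*_mM$ is compact semisimple, the functions $\sigma_a$ of Theorem \ref{thm:levi} are coordinates in which the bracket is linear. This is Conn's theorem. For other isotropy algebras, and for Lie algebroids, we recover the Levi decompositions of \cite{MZ,Zu}. Weinstein's nonlinearizable Poisson structure with isotropy $\mathfrak{sl}(2,\R)$ \cite{We} shows that compactness cannot be dropped in the smooth case.

For a Lie algebroid, $(T^aX)Y=-\theta^a(Y)X$, and (\ref{nf}) is the direct product of $\sT U$ with the Lie algebroid $V|_N$. This is the usual splitting theorem.

\subsection{Courant algebroids}

Let $E$ be a Courant algebroid with scalar product $(\cdot|\cdot)$, and let $\rho_m=0$. Symmetrized brackets take values in the image of $\rho^*$, so $\fg_m=E_m$. If this Lie algebra is compact semisimple, Theorem \ref{thm:levi} gives a frame $\sigma_a$ with constant structure functions and linear anchors. In this frame $\sigma_a\diamond\sigma_b=0$, so the functions $(\sigma_a|\sigma_b)$ are constant on the leaves. They therefore define an invariant scalar product on $\fg_m$ at each point. The Courant algebroid is thus given by a linear action of $\fg_m$ and a family of invariant scalar products that is constant on the orbits. If $\fg_m$ is not semisimple, every compact semisimple subalgebra of it still lifts and acts linearly.

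\subsection{Derived brackets and brackets of higher order}

Let $Q$ be a homological vector field on a nonnegatively graded manifold of finite dimension with body $M$. The vector fields of degree $-1$ are the sections of a vector bundle over $M$, and the derived bracket $[[Q,X],Y]$ \cite{KS} is a local Loday algebra on it. By Theorem \ref{thm:levi}, at a zero of the anchor every compact semisimple subalgebra of an isotropy quotient acts on the graded manifold by the inner symmetries $[Q,\sigma_a]$, and the induced action on $M$ is linear. The theorem applies equally to Jacobi brackets, whose anchor is a differential operator of order one, and to the Loday brackets of Nambu--Poisson structures described in \cite[Section 5]{GKP}.

\subsection{A Loday algebroid with a functional modulus}

The last example shows that the form of Theorem \ref{thm:split} cannot be improved to that of the Lie algebroid case.

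\begin{example}\label{ex:weights}
Let $E$ be the trivial bundle over $\R\times N$ with frame $e,\epsilon$, and let $\mu$ be any function on $N$. Define $A\in\End(E)$ by $Ae=-e+\epsilon$ and $A\epsilon=\mu\epsilon$, and put
$$\ad_{fe+h\epsilon}=f\,\pa_x+(\pa_xf)A\,.$$
The $e$-component of $[fe+h\epsilon,f'e+h'\epsilon]$ is $f\pa_xf'-f'\pa_xf$, which implies (\ref{jac}). So $E$ is a Loday algebroid, and it is already in the form (\ref{nf}). Sections of $V=\R\epsilon$ are densities along the leaves, of weight $\mu(y)$. By Theorem \ref{thm:unique}, the germ of $\mu$, up to diffeomorphisms of $N$, is an invariant, although all isotropy Lie algebras are zero.

Every section with anchor $\pa_x$ has the form $e'=e+h\epsilon$, and
$$\lambda(\xd x,e',e')=\big(1+(\mu+1)h\big)\epsilon\,.$$
This never vanishes at a point where $\mu=-1$. By (\ref{lam}), near such a point the bracket is not skew-symmetric on the multiples of any such $e'$. So $E$ contains no Lie subalgebroid that the anchor maps isomorphically onto the tangent bundle of the leaves. Vector fields on the leaves act by inner derivations, as in (\ref{lie}), but they do not lift to a subalgebroid.
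\end{example}

\end{document}
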